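# Quenched and almost sure invariance principles for stationary processes under the Dedecker–Rio condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a stationary, adapted, square integrable sequence for which $X_0\mathbf E(S_n|\mathcal F_0)$ is bounded in $\mathbf L^1$ has partial sums within $o(\sqrt n)$ of a martingale with stationary square integrable increments, both almost surely and in conditional quadratic mean. Consequently, the functional central limit theorem of Dedecker and Rio holds from almost every starting point, as conjectured by Barrera, Peligrad and Peligrad. Strassen's invariance principle holds under the same condition. The proofs rest on Doob-type maximal inequalities in which the remainder is examined one dyadic level at a time. We give applications to Markov chains that need not be irreducible and to noninvertible maps.

## 1. Introduction

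For a stationary ergodic sequence of martingale differences with finite variance $\sigma^2$, the partial sums $S_n$ satisfy three invariance principles. The *weak* one says that $(n^{-1/2}S_{[nt]})_{0\le t\le1}$ converges in law to $\sigma W$, where $W$ is a standard Brownian motion. The *quenched* one says that the same convergence holds conditionally on almost every past. The *almost sure* one, or Strassen's principle, says that on a larger probability space there are i.i.d. centered Gaussian variables $Z_k$ such that

$$
\Big|S_n-\sum_{k=1}^nZ_k\Big|=o\big(\sqrt{n\log\log n}\big)\quad\text{a.s.}\tag{1}
$$

It implies the law of the iterated logarithm and its functional form. Since Gordin (1969), much work has gone into extending these principles to other stationary sequences through conditions on conditional expectations. We use the following setting.

**Notation 1.** Let $T$ be an invertible, bimeasurable, measure preserving transformation of a probability space $(\Omega,\mathcal A,\mathbf P)$. Let $\mathcal F_0\subseteq T^{-1}\mathcal F_0$ be a sub-$\sigma$-algebra, and put $\mathcal F_k=T^{-k}\mathcal F_0$ and $\mathbf E_k=\mathbf E(\cdot|\mathcal F_k)$. For variables $X_0,d_0,g_0$ we write $X_k=X_0\circ T^k$, $d_k=d_0\circ T^k$, $g_k=g_0\circ T^k$, and
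$$S_n=\sum_{k=1}^nX_k,\qquad M_n=\sum_{k=1}^nd_k.$$
For integrable $\mathcal F_0$-measurable $h$, let $Qh=\mathbf E_0(h\circ T)$, so that $Q^kh=\mathbf E_0(h\circ T^k)$.

In this introduction, $T$ is ergodic and $X_0$ is real, centered, square integrable and $\mathcal F_0$-measurable. Three classical criteria give the weak invariance principle:

$$
\mathbf E(X_0|\mathcal F_{-\infty})=0\quad\text{and}\quad\sum_{k\ge0}\|\mathbf E_0(X_k)-\mathbf E_{-1}(X_k)\|_2<\infty,\tag{2}
$$

$$
\sum_{n\ge1}n^{-3/2}\|\mathbf E_0(S_n)\|_2<\infty,\tag{3}
$$

$$
X_0\mathbf E_0(S_n)\ \text{converges in }\mathbf L^1.\tag{4}
$$

The first goes back to Hannan (1979). The second is due to Maxwell and Woodroofe (2000), with the functional form proved by Peligrad and Utev (2005). The third is due to Dedecker and Rio (2000). None implies another [Durieu (2009)]. Condition (4) is the one that contains the sharp criterion of Doukhan, Massart and Rio (1994) for strongly mixing sequences.

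For the first two criteria the other two principles are known. Under (2), Cuny (2015) proved (1), and Cuny and Volný (2013) proved the quenched principle for $S_n-\mathbf E_0(S_n)$. Under (3), the corresponding results are due to Cuny (2017) and to Cuny and Merlevède (2014).

Less was known under (4). Dedecker, Merlevède and Peligrad (2014) proved the quenched principle under the stronger condition

$$
\sum_{k\ge1}\|X_0\mathbf E_0(X_k)\|_1<\infty.\tag{5}
$$

Absolute convergence gives an integrable bound for $\sup_n|X_0\mathbf E_0(S_n)|$, to which the ergodic theorem applies. Condition (4) supplies no such bound. Barrera, Peligrad and Peligrad (2016) obtained further sufficient conditions and conjectured that the theorem of Dedecker and Rio is itself quenched (Conjecture 9 in the arXiv version). As for (1), it was proved under conditions on mixing-type coefficients; see Rio (1995) and Dedecker, Gouëzel and Merlevède (2012). We know of no proof of the law of the iterated logarithm under (4), or even under (5).

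Our goal is to prove the conjecture and Strassen's principle. Convergence in (4) turns out to be unnecessary. If

$$
\sup_{n\ge1}\|X_0\mathbf E_0(S_n)\|_1<\infty,\tag{6}
$$

then there is a martingale $(M_n)$ with stationary square integrable increments such that

$$
S_n-M_n=o(\sqrt n)\quad\text{a.s.}\tag{7}
$$

and

$$
\mathbf E_0\Big(\max_{1\le k\le n}|S_k-M_k|^2\Big)=o(n)\quad\text{a.s.}\tag{8}
$$

All three invariance principles follow. To our knowledge, even the weak one is new under (6).

The method resembles the proof of the maximal inequality of Merlevède and Peligrad (2013). They write a partial sum as a martingale minus a conditional expectation of future terms, apply Doob's inequality to the martingale, and bound the remainder one dyadic scale at a time. Their scales are lengths of time blocks. The contributions of the scales add in norm, which leads to series such as (3).

We use the dyadic *size of the remainder* as the scale. We construct a decomposition $S_n=M_n+g_0-g_n$ in which $g_0$ need not be integrable, but $d_0^2$ and $X_0g_0$ are. The probability that $(g_k)$ crosses a given layer is controlled by the parts of $\mathbf E d_1^2$ and $\mathbf E|X_0g_0|$ carried by that layer. Dyadic layers have bounded overlap, so these probabilities are summable without any rate assumption. Some joint condition on $X_0$ and $g_0$ is needed: an integrable $g_0$ alone yields neither the weak invariance principle nor the law of the iterated logarithm [Volný and Samek (2000)], nor the quenched central limit theorem [Volný and Woodroofe (2014)].

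Section 2 contains the maximal inequalities. In Section 3 we construct the decomposition and prove (7) and (8). We then use a dyadic decomposition in time to place (2), (3) and (4) under one criterion. Section 4 gives the limit theorems and an example on the sharpness of (6). A compactness lemma is proved in the Appendix.

## 2. Maximal inequalities for perturbed martingales

From now on, variables take values in a separable real Hilbert space $H$ with norm $|\cdot|$, unless they are said to be real. Ergodicity is assumed only where stated.

The two propositions below do not require stationarity. Let $(X_k)_{1\le k\le n}$, $(d_k)_{1\le k\le n}$ and $(g_k)_{0\le k\le n}$ be adapted to a filtration, with $d_k\in\mathbf L^2$, $\mathbf E_{k-1}(d_k)=0$ and

$$
X_k=d_k+g_{k-1}-g_k.\tag{9}
$$

Thus $S_k=M_k+g_0-g_k$. The splitting used by Merlevède and Peligrad is the case $g_k=\mathbf E_k(S_n-S_k)$. Here no integrability is required of $g_k$. We write $y_n^*=\max_{1\le k\le n}|y_k|$ for any sequence $(y_k)$, and $G_n=\max_{0\le k\le n}|g_k|$.

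**Proposition 2.** *Pointwise on $\Omega$,*

$$
S_n^*\le2M_n^*+X_n^*+\Big(8\sum_{k=1}^n|X_k||g_k|\Big)^{1/2}.\tag{10}
$$

*Moreover, for $\lambda>0$ and $U_k=\sum_{i=1}^kd_i\mathbf 1_{\{|g_{i-1}|>\lambda\}}$,*

$$
G_n^2\le4\big(\lambda+|g_0|+d_n^*+2U_n^*\big)^2+8\sum_{k=1}^n|X_k||g_k|\mathbf 1_{\{|g_k|>\lambda\}}.\tag{11}
$$

The next inequality, in the spirit of Doob's upcrossing inequality, is localized to one layer.

**Proposition 3.** *Let $\lambda>0$ and $I_k=\mathbf 1_{\{\lambda<|g_k|\le6\lambda\}}$. Then*

$$
\begin{aligned}
\mathbf P\Big(\min_{0\le k\le n}|g_k|\le\lambda,\ G_n>5\lambda\Big)\le{}&\sum_{k=1}^n\big(\mathbf P(|X_k|>\lambda/2)+\mathbf P(|d_k|>\lambda/2)\big)\\
&+\frac1{\lambda^2}\sum_{k=1}^n\mathbf E\big(|d_k|^2I_{k-1}+|X_k||g_k|I_k\big).
\end{aligned}
$$

**Corollary 4.** *In the setting of Notation 1, let $X_0,d_0,g_0$ be $\mathcal F_0$-measurable. Assume that $X_0,d_0\in\mathbf L^2$, that $\mathbf E_{-1}(d_0)=0$, that (9) holds for all $k\in\mathbb Z$, and that $\mathbf E(|X_0||g_0|)<\infty$. Then:*

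1. $\max_{|k|\le n}|g_k|=o(\sqrt n)$ *a.s.*
2. $\mathbf E_0(G_n^2)=o(n)$ *a.s.*
3. *If $T$ is ergodic, then $\mathbf E|d_0|^2=\mathbf E|X_0|^2+2\mathbf E\langle X_0,g_0\rangle$.*

*In particular, (7) and (8) hold.*

**Proof of Proposition 2.** Put $A=\sum_{i=1}^n|X_i||g_i|$, and fix $\lambda>0$ and $k\le n$. The terms $X_i$ with $|g_i|>\lambda$ have total norm at most $A/\lambda$. If all the indices in $[1,k]$ are of this kind, then $|S_k|\le A/\lambda$. Otherwise, let $a\le b$ be the first and the last index in $[1,k]$ with $|g_i|\le\lambda$. By (9),

$$
S_k=\sum_{1\le i<a}X_i+\sum_{b<i\le k}X_i+X_a+(M_b-M_a)+(g_a-g_b).
$$

In both cases $|S_k|\le A/\lambda+X_n^*+2M_n^*+2\lambda$. Taking the infimum over $\lambda$ gives (10).

To prove (11), set

$$
B=\lambda+|g_0|+d_n^*+2U_n^*,\qquad A_\lambda=\sum_{k=1}^n|X_k||g_k|\mathbf 1_{\{|g_k|>\lambda\}}.
$$

We may assume that $G_n>\max(\lambda,|g_0|)$. Let $\theta=\max(\lambda,|g_0|,G_n/2)$, choose $b$ with $|g_b|=G_n$, and let $a<b$ be the last index before $b$ with $|g_a|\le\theta$. For $a<k\le b$, the norm $|g_k|$ exceeds both $\lambda$ and $G_n/2$. Hence

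$$
g_b=g_a+d_{a+1}+(U_b-U_{a+1})-\sum_{k=a+1}^bX_k,
$$

and the last sum has norm at most $2A_\lambda/G_n$. Since $\theta\le\lambda+|g_0|+G_n/2$, we obtain $G_n/2\le B+2A_\lambda/G_n$. Therefore

$$
G_n^2\le2BG_n+4A_\lambda\le\tfrac12G_n^2+2B^2+4A_\lambda,
$$

which gives (11). $\square$

**Proof of Proposition 3.** Suppose that the event on the left occurs and that $X_n^*\le\lambda/2$ and $d_n^*\le\lambda/2$. Then $|g_k-g_{k-1}|\le\lambda$ for every $k$.

Choose indices $s,t$ with $|g_s|\le\lambda$, $|g_t|>5\lambda$ and $|s-t|$ minimal. Every index $k$ strictly between them satisfies $\lambda<|g_k|\le5\lambda$. It follows that $|g_t|\le6\lambda$, and that the neighbor $s'$ of $s$ in the direction of $t$ satisfies $\lambda<|g_{s'}|\le2\lambda$. Let $a<b$ be the indices $s',t$ in increasing order. Then $I_k=1$ for $a\le k\le b$, and

$$
3\lambda<|g_b-g_a|=\Big|\sum_{k=a+1}^b(I_{k-1}d_k-I_kX_k)\Big|.
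$$

Consequently,

$$
\max_{m\le n}\Big|\sum_{k=1}^mI_{k-1}d_k\Big|>\lambda\qquad\text{or}\qquad\sum_{k=1}^nI_k|X_k|>\lambda.
$$

We bound the probability of the first event by Doob's inequality. For the second we use Markov's inequality and $\lambda I_k\le|g_k|I_k$. $\square$

We shall use Hopf's ergodic theorem for the operator $Q$ [see Krengel (1985)] in the following form. If $\xi$ is real, integrable and $\mathcal F_0$-measurable, then $n^{-1}\sum_{k=1}^nQ^k\xi$ converges a.s. and in $\mathbf L^1$. The limit has mean $\mathbf E\xi$ and is constant when $T$ is ergodic. Moreover,

$$
\mathbf P\Big(\sup_{n\ge1}\frac1n\sum_{k=1}^nQ^k|\xi|>t\Big)\le\frac{\mathbf E|\xi|}{t}.\tag{12}
$$

**Proof of Corollary 4.** Fix $\eta>0$, and put $\lambda_j=\eta2^{j/2}$ and

$$
B_j=\Big\{|g_0|\le\lambda_j,\ \max_{|k|\le2^j}|g_k|>5\lambda_j\Big\}.
$$

Proposition 3 on the interval $[-2^j,2^j]$ gives, by stationarity,

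$$
\begin{aligned}
\mathbf P(B_j)\le{}&2^{j+1}\big(\mathbf P(|X_0|>\lambda_j/2)+\mathbf P(|d_0|>\lambda_j/2)\big)\\
&+2\eta^{-2}\,\mathbf E\big((|d_1|^2+|X_0||g_0|)\mathbf 1_{\{\lambda_j<|g_0|\le6\lambda_j\}}\big).
\end{aligned}
$$

The first line is summable in $j$ because $X_0,d_0\in\mathbf L^2$. The second is summable because a given number belongs to at most six of the intervals $(\lambda_j,6\lambda_j]$. Since $g_0$ is finite, the Borel–Cantelli lemma shows that a.s. $\max_{|k|\le2^j}|g_k|\le5\eta2^{j/2}$ for all large $j$. Letting $\eta\to0$ along a sequence proves item 1.

For item 2 we take conditional expectations in (11). We use the conditional Doob inequality $\mathbf E_0((U_n^*)^2)\le4\mathbf E_0(|U_n|^2)$ and the bound $(d_n^*)^2\le\lambda^2+\sum_{k\le n}|d_k|^2\mathbf 1_{\{|d_k|>\lambda\}}$. This gives

$$
\mathbf E_0(G_n^2)\le32\lambda^2+16|g_0|^2+\sum_{k=1}^nQ^k\xi_\lambda,
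$$

where

$$
\xi_\lambda=16|d_0|^2\mathbf 1_{\{|d_0|>\lambda\}}+256|d_0|^2\mathbf 1_{\{|g_{-1}|>\lambda\}}+8|X_0||g_0|\mathbf 1_{\{|g_0|>\lambda\}}.
$$

By Hopf's theorem, the nonnegative variable $\limsup_nn^{-1}\mathbf E_0(G_n^2)$ has mean at most $\mathbf E\xi_\lambda$. This bound tends to $0$ as $\lambda\to\infty$, by dominated convergence. Item 2 follows. Since $S_k-M_k=g_0-g_k$, we also get (7) and (8).

For item 3, insert $S_n-S_k=M_n-M_k+g_k-g_n$ in the identity $|S_n|^2=\sum_{k\le n}(|X_k|^2+2\langle X_k,S_n-S_k\rangle)$. We obtain

$$
|S_n|^2=\sum_{k=1}^n\big(|X_k|^2+2\langle X_k,g_k\rangle\big)+2\sum_{k=1}^n\langle S_{k-1},d_k\rangle-2\langle S_n,g_n\rangle.
$$

Apply $n^{-1}\mathbf E_0$ to both sides. The martingale term vanishes. The left side tends a.s. to $\mathbf E|d_0|^2$, by (8) and Hopf's theorem. The last term tends to $0$, by item 2 and the Cauchy–Schwarz inequality. Hopf's theorem applied to the first sum completes the proof. $\square$

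## 3. Almost sure martingale approximation under projective conditions

### 3.1. The Dedecker–Rio condition

It is enough to assume (6) for Abel means along a subsequence. For an $\mathcal F_0$-measurable $X_0\in\mathbf L^2$ and $\varepsilon>0$, define

$$
g^\varepsilon=\sum_{k\ge1}(1+\varepsilon)^{-k}Q^kX_0=\sum_{n\ge1}\varepsilon(1+\varepsilon)^{-n-1}\mathbf E_0(S_n),\tag{13}
$$

and

$$
\kappa(X_0)=\liminf_{\varepsilon\to0}\mathbf E\big(|X_0||g^\varepsilon|\big).
$$

The weights in the second series of (13) sum to $(1+\varepsilon)^{-1}$. Hence

$$
\kappa(X_0)\le\sup_n\mathbf E\big(|X_0||\mathbf E_0(S_n)|\big).
$$

**Theorem 5.** *Let $X_0\in\mathbf L^2$ be $\mathcal F_0$-measurable, with $\kappa(X_0)<\infty$. Then there are $\mathcal F_0$-measurable variables $d_0$ and $g_0$ such that $\mathbf E_{-1}(d_0)=0$, (9) holds for all $k\in\mathbb Z$, and*

$$
\mathbf E(|X_0||g_0|)\le\kappa(X_0),\qquad\mathbf E|d_0|^2\le\mathbf E|X_0|^2+2\kappa(X_0).\tag{14}
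$$

*Consequently, the conclusions of Corollary 4 hold, including (7) and (8). If $X_0$ is real, $T$ is ergodic and (4) holds, then*

$$
\mathbf Ed_0^2=\mathbf EX_0^2+2\sum_{k\ge1}\mathbf E(X_0X_k).\tag{15}
$$

**Comment 6.** (a) The hypothesis holds if $X_0\mathbf E_0(S_n)$, or only its absolute value, converges in $\mathbf L^1$ or is uniformly integrable. In Hilbert space it holds under the condition of Dedecker and Merlevède (2003) that $|X_0|\mathbf E_0(S_n)$ converges in $\mathbf L^1$.

(b) By Hölder's inequality, it also holds if $X_0\in\mathbf L^p$ and $\sup_n\|\mathbf E_0(S_n)\|_q<\infty$, where $2\le p\le\infty$ and $1/p+1/q=1$.

**Proof of Theorem 5.** We start from the resolvent approximation of Kipnis and Varadhan (1986) and Maxwell and Woodroofe (2000). By (13), $Q(X_0+g^\varepsilon)=(1+\varepsilon)g^\varepsilon$. Therefore

$$
D^\varepsilon=(X_0+g^\varepsilon)\circ T-(1+\varepsilon)g^\varepsilon
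$$

is $\mathcal F_1$-measurable, satisfies $\mathbf E_0(D^\varepsilon)=0$, and

$$
X_1=D^\varepsilon+g^\varepsilon-g^\varepsilon\circ T+\varepsilon g^\varepsilon.\tag{16}
$$

By orthogonality and stationarity, $\|X_0+g^\varepsilon\|_2^2=\|D^\varepsilon\|_2^2+(1+\varepsilon)^2\|g^\varepsilon\|_2^2$. That is,

$$
\|D^\varepsilon\|_2^2+(2\varepsilon+\varepsilon^2)\|g^\varepsilon\|_2^2=\|X_0\|_2^2+2\mathbf E\langle X_0,g^\varepsilon\rangle.\tag{17}
$$

Choose $\varepsilon_l\downarrow0$ such that $\mathbf E(|X_0||g^{\varepsilon_l}|)\to\kappa(X_0)$. By (17),

$$
\|\varepsilon_lg^{\varepsilon_l}\|_2\to0,\qquad\limsup_l\|D^{\varepsilon_l}\|_2^2\le\|X_0\|_2^2+2\kappa(X_0).
$$

We now take convex combinations twice. First, by weak compactness and Mazur's lemma, we make the martingale terms converge in $\mathbf L^2$. Further convex combinations of tails preserve this convergence. Next we apply Lemma 13 of the Appendix with the finite measure $d\mu=|X_0|\,d\mathbf P$. After passing to a subsequence, we obtain triples

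$$
(h_m,D_m,r_m)\in\operatorname{conv}\{(g^{\varepsilon_l},D^{\varepsilon_l},\varepsilon_lg^{\varepsilon_l}):l\ge m\}
$$

such that $D_m\to D$ and $r_m\to0$, both in $\mathbf L^2$ and a.s., while $h_m$ converges a.s. on $\{X_0\ne0\}$. Since (16) is linear,

$$
h_m-h_m\circ T\longrightarrow X_1-D\quad\text{a.s.}\tag{18}
$$

Let $\Gamma\in\mathcal F_0$ be the set on which $(h_m)$ converges. By (18), $T^{-1}\Gamma=\Gamma$ up to a null set. Since $\Gamma$ contains $\{X_0\ne0\}$ a.s., it contains every set $\{X_k\ne0\}$ a.s. Thus

$$
\mathbf 1_{\Gamma^c}Q^kX_0=\mathbf E_0(\mathbf 1_{\Gamma^c}X_k)=0\qquad\text{for all }k\ge1.
$$

So every $h_m$ vanishes a.s. on $\Gamma^c$. In particular $(h_m)$ converges a.s. there as well, and $\mathbf P(\Gamma^c)=0$.

Put $g_0=\lim_mh_m$ and $d_0=D\circ T^{-1}$. Then $\mathbf E_{-1}(d_0)=0$, and (18) gives (9). The bounds (14) follow from convexity and Fatou's lemma. Corollary 4 therefore applies.

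Finally, suppose that $X_0\mathbf E_0(S_n)\to Z$ in $\mathbf L^1$. By (13), $X_0g^\varepsilon\to Z$ in $\mathbf L^1$, and so does $X_0h_m$. Hence $X_0g_0=Z$, and (15) follows from item 3 of Corollary 4. $\square$

### 3.2. Relation with the conditions of Hannan and of Maxwell and Woodroofe

Condition (6) is not linear in $X_0$. Inequality (10) nevertheless allows us to sum series of variables that satisfy it. For an $\mathcal F_0$-measurable $Y\in\mathbf L^2$, put

$$
N(Y)=\big(\mathbf E|Y|^2+\kappa(Y)\big)^{1/2}.
$$

**Theorem 7.** *Let $T$ be ergodic and let $X_0=\sum_{j\ge0}Y^{(j)}\circ T^{k_j}$, where the $k_j$ are integers, the $Y^{(j)}$ are $\mathcal F_0$-measurable, and $\sum_jN(Y^{(j)})<\infty$. Then there is an $\mathcal F_0$-measurable $d_0\in\mathbf L^2$ with $\mathbf E_{-1}(d_0)=0$ such that*

$$
S_n-M_n=o\big(\sqrt{n\log\log n}\big)\quad\text{a.s.}\tag{19}
$$

*If all the $k_j$ are zero, then (8) also holds.*

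**Comment 8.** The theorem covers each of the three classical criteria. For (4), one term suffices. For (2), take $Y^{(j)}=\mathbf E_0(X_j)-\mathbf E_{-1}(X_j)$ and $k_j=-j$. Then $QY^{(j)}=0$, so $N(Y^{(j)})=\|Y^{(j)}\|_2$.

For (3), take $k_j=0$ and use the dyadic recursion

$$
V_0=X_0,\qquad V_{j+1}=\tfrac12\big(I+Q^{2^j}\big)V_j,\qquad Y^{(j)}=V_j-V_{j+1}.
$$

By induction, $2^jV_j=\sum_{0\le k<2^j}Q^kX_0=X_0+\mathbf E_0(S_{2^j})-Q^{2^j}X_0$. Also $\|Y^{(j)}\|_2\le\|V_j\|_2$, and $Y^{(j)}=(I-Q)w_j$ with $w_j=\frac12\sum_{0\le k<2^j}Q^kV_j$. Hence $\|\sum_{k=1}^nQ^kY^{(j)}\|_2\le2^j\|V_j\|_2$ for all $n$, and

$$
N(Y^{(j)})\le2^{(j+1)/2}\|V_j\|_2\le2^{(1-j)/2}\big(2\|X_0\|_2+\|\mathbf E_0(S_{2^j})\|_2\big).
$$

Under (3) these bounds are summable, because $\|\mathbf E_0(S_n)\|_2$ is subadditive; see the Appendix of Merlevède and Peligrad (2013). In particular $V_j\to0$, so $X_0=\sum_jY^{(j)}$.

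The almost sure conclusions under (2) and (3) are those of Cuny (2015, 2017) and Cuny and Merlevède (2014). The passage to series below follows the approach of those papers.

**Proof of Theorem 7.** Put $b_n=(n\log\log\max(n,e^e))^{1/2}$. We use the following inequality of Cuny (2015): for stationary ergodic martingale differences in $H$,

$$
\mathbf E\Big(\sup_{n\ge1}|M_n|/b_n\Big)\le C\|d_0\|_2.\tag{20}
$$

Here and below, $C$ denotes a numerical constant.

Let $N(Y)<\infty$, let $d_0,g_0$ be given by Theorem 5 for $Y$, and write $R_n(Y)=\sum_{k=1}^n(Y\circ T^k-d_k)$. Put $\xi=|Y|^2+|d_0|^2+|Y||g_0|$, so that $\mathbf E\xi\le3N(Y)^2$ by (14). Inequality (10) gives

$$
\max_{k\le n}|R_k(Y)|\le3M_n^*+C\Big(\sum_{k=1}^n\xi\circ T^k\Big)^{1/2}.
$$

By the conditional Doob inequality, $\mathbf E_0(\max_{k\le n}|R_k(Y)|^2)\le C\sum_{k=1}^nQ^k\xi$.

Now apply (20), the maximal ergodic theorem for $T$, and (12). Since a tail bound $\mathbf P(Z>t)\le a^2/t^2$ for $Z\ge0$ implies $\mathbf EZ\le2a$, we obtain

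$$
\mathbf E\Big(\sup_n\frac{|R_n(Y)|}{b_n}\Big)+\mathbf E\Big(\sup_n\Big[\frac1n\mathbf E_0\Big(\max_{k\le n}|R_k(Y)|^2\Big)\Big]^{1/2}\Big)\le CN(Y).\tag{21}
$$

Let $d_0^{(j)}$ and $M_n^{(j)}$ correspond to $Y^{(j)}$. By (14), the series $d_0=\sum_jd_0^{(j)}$ converges in $\mathbf L^2$ and a.s. We have $S_n-M_n=\sum_jR_n^{(j)}$, where

$$
R_n^{(j)}=R_n(Y^{(j)})\circ T^{k_j}+\big(M_n^{(j)}\circ T^{k_j}-M_n^{(j)}\big).
$$

For fixed $j$, the first term is $o(\sqrt n)$ a.s. by (7). So is the second, which consists of at most $2|k_j|$ martingale increments. By (20) and (21), $\sum_j\sup_n|R_n^{(j)}|/b_n$ is integrable, hence a.s. finite. Dominated convergence for series proves (19).

If all the $k_j$ vanish, then (8) holds for each $Y^{(j)}$. The conditional Minkowski inequality and the bound on the second term of (21) give (8) for $X_0$ in the same way. $\square$

## 4. Applications and examples

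### 4.1. Strassen's invariance principle

Stationary ergodic martingale differences in $\mathbf L^2$ with values in $H$ satisfy (1), with $Z_k$ having the covariance of $d_0$; see Cuny (2015). Combining this with (7) or (19) gives the following result.

**Corollary 9.** *Let $T$ be ergodic. Under the assumptions of Theorem 5 or Theorem 7, (1) holds with i.i.d. centered Gaussian variables having the covariance of $d_0$. In particular, for real variables satisfying (4),*

$$
\limsup_{n\to\infty}\frac{S_n}{\sqrt{2n\log\log n}}=\Big(\mathbf EX_0^2+2\sum_{k\ge1}\mathbf E(X_0X_k)\Big)^{1/2}\quad\text{a.s.}
$$

### 4.2. Markov chains started at a point

Let $(\zeta_k)_{k\in\mathbb Z}$ be a stationary ergodic Markov chain on a Polish space, with transition operator $Q$ and marginal law $\pi$. Denote by $\mathbf P^x$ its law when $\zeta_0=x$. For a real $f\in\mathbf L^2(\pi)$, set $X_k=f(\zeta_k)$. Every real stationary ergodic sequence with finite variance has this form, with $\zeta_k=(X_i)_{i\le k}$. We assume neither irreducibility nor reversibility.

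**Corollary 10.** *Suppose that one of the following conditions holds:*

*(a) $\sup_n\int\big|f\sum_{k=1}^nQ^kf\big|\,d\pi<\infty$;*

*(b) $f=h-Qh$ for some $h\in\mathbf L^1(\pi)$ with $fh\in\mathbf L^1(\pi)$.*

*Then there is $\sigma\ge0$ such that, for $\pi$-almost every $x$, the process $(n^{-1/2}S_{[nt]})_{0\le t\le1}$ converges in law under $\mathbf P^x$ to $\sigma W$ in $D[0,1]$, and $n^{-1}\mathbf E^x(S_n^2)\to\sigma^2$. The approximation (1) also holds for the stationary chain.*

Case (a) proves the conjecture of Barrera, Peligrad and Peligrad. Either case covers $f\in\mathbf L^p(\pi)\cap(I-Q)\mathbf L^q(\pi)$ with $1\le q\le2$ and $1/p+1/q=1$, for which they obtained the quenched principle for reversible chains.

**Proof.** We first check the assumptions of Corollary 4, with $\mathcal F_0=\sigma(\zeta_i,i\le0)$ and $g_0$ a function of $\zeta_0$. In case (a) this is Theorem 5, since each $g^\varepsilon$ is a function of $\zeta_0$.

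In case (b), take $g_0=Qh(\zeta_0)$ and $d_1=h(\zeta_1)-Qh(\zeta_0)$. Then (9) holds, and $X_0g_0=(fh-f^2)(\zeta_0)$ is integrable. It remains to show that $d_1\in\mathbf L^2$. Let $\psi_R(x)=x^2$ for $|x|\le R$ and $\psi_R(x)=2R|x|-R^2$ otherwise. This function is convex and Lipschitz. The variables

$$
\Delta_R=\psi_R(g_0+d_1)-\psi_R(g_0)-\psi_R'(g_0)d_1
$$

are nonnegative and tend to $d_1^2$ as $R\to\infty$. By stationarity and convexity,

$$
\mathbf E\Delta_R=\int\big(\psi_R(h)-\psi_R(h-f)\big)\,d\pi\le\int\psi_R'(h)f\,d\pi\le2\int|fh|\,d\pi.
$$

Fatou's lemma gives $\mathbf Ed_1^2<\infty$.

In both cases, put $\sigma^2=\mathbf Ed_1^2$. For $\pi$-almost every $x$, the sequence $(d_k)_{k\ge1}$ is a square integrable martingale difference sequence under $\mathbf P^x$. By the ergodic theorem, for almost every $x$ and all integers $R\ge0$,

$$
\frac1n\sum_{k=1}^n\mathbf E_{k-1}\big(d_k^2\mathbf 1_{\{|d_k|>R\}}\big)\longrightarrow\mathbf E\big(d_1^2\mathbf 1_{\{|d_1|>R\}}\big)\qquad\mathbf P^x\text{-a.s.}
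$$

The martingale functional central limit theorem therefore applies to $(M_n)$ under $\mathbf P^x$, as in Derriennic and Lin (2001). Hopf's theorem gives $n^{-1}\mathbf E^x(M_n^2)\to\sigma^2$.

By the Markov property, (8) says that $\mathbf E^x(\max_{k\le n}|S_k-M_k|^2)=o(n)$ for almost every $x$. Both conclusions thus pass from $M_n$ to $S_n$. Finally, (1) follows from (7) as in Section 4.1. $\square$

### 4.3. Application to noninvertible maps

Let $\tau$ be an ergodic measure preserving map of a standard probability space $(E,\nu)$. Its transfer operator $K$ is defined by $\int u\,(v\circ\tau)\,d\nu=\int(Ku)\,v\,d\nu$. Almost sure statements do not in general survive time reversal, but item 1 of Corollary 4 is two-sided.

**Corollary 11.** *Let $f\in\mathbf L^2(\nu)$ be real, with $\sup_n\int|f\sum_{k=1}^nK^kf|\,d\nu<\infty$. Then the sums $\sum_{k=0}^{n-1}f\circ\tau^k$ satisfy (1).*

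**Proof.** The natural extension of $\tau$ gives a stationary ergodic sequence $(\zeta_k)_{k\in\mathbb Z}$ with marginal law $\nu$ and $\zeta_{k-1}=\tau(\zeta_k)$. It is a Markov chain with transition operator $K$, and $(\zeta_{-k})_{k\ge0}$ is an orbit of $\tau$.

Theorem 5 gives $g_0=g(\zeta_0)$ and $d_0=m(\zeta_0)$, where $m=f+g-g\circ\tau$ belongs to $\mathbf L^2(\nu)$ and $Km=0$. Thus

$$
\sum_{k=0}^{n-1}f\circ\tau^k=\sum_{k=0}^{n-1}m\circ\tau^k+g\circ\tau^n-g.
$$

Since $g_{-n}=o(\sqrt n)$ a.s., we have $g\circ\tau^n=o(\sqrt n)$ $\nu$-a.e. The variables $m\circ\tau^k$ are stationary ergodic reverse martingale differences in $\mathbf L^2$. Such sequences satisfy (1) by Cuny and Merlevède (2015). $\square$

### 4.4. An example on the sharpness of the condition

The factor $|\mathbf E_0(S_n)|$ in (6) cannot be replaced by a concave function of smaller order, even for bounded variables. The construction uses towers, as in Volný and Samek (2000).

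**Proposition 12.** *Let $\varphi$ be concave and nondecreasing on $[0,\infty)$, with $\varphi(0)=0$ and $\varphi(x)=o(x)$ at infinity. There is a centered, adapted, stationary ergodic real sequence with $|X_0|\le1$ and*

$$
\sup_n\mathbf E\big(|X_0|\,\varphi(|\mathbf E_0(S_n)|)\big)<\infty
$$

*for which both the weak invariance principle and the quenched central limit theorem fail.*

**Proof.** Let $\Omega$ be the group of $2$-adic integers with its Haar measure, let $T\omega=\omega+1$, and let $\mathcal F_0=\mathcal A$. Then $\mathbf E_0(S_n)=S_n$. For $m\ge1$, put $n_m=4^{r_m}$ and $L_m=m2^{m+r_m}$. Choose the integers $r_m$ increasing so fast that

$$
\frac{2L_m}{n_m}\le2^{-m},\qquad\frac{2L_m\varphi(L_m)}{n_m}=2m^24^m\,\frac{\varphi(L_m)}{L_m}\le2^{-m}.
$$

Let $t_m(\omega)\in\{0,\dots,n_m-1\}$ be the residue of $\omega$ modulo $n_m$, and set

$$
\gamma_m=2^{-m}\big(L_m-|t_m-L_m|\big)_+,\qquad g_0=\sum_{m\ge1}\gamma_m,\qquad X_0=g_{-1}-g_0.
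$$

Since $\mathbf P(\gamma_m\ne0)\le2L_m/n_m$, the series has a.s. finitely many nonzero terms. Since $|\gamma_m\circ T^{-1}-\gamma_m|\le2^{-m}$, the variable $X_0$ is centered and $|X_0|\le1$. As $\varphi$ is subadditive and $S_n=g_0-g_n$,

$$
\mathbf E\varphi(|S_n|)\le2\mathbf E\varphi(g_0)\le2\sum_{m\ge1}\frac{2L_m\varphi(L_m)}{n_m}\le2.
$$

Every orbit segment of length $n_m$ meets $\{t_m=L_m\}$, where $\gamma_m=m\sqrt{n_m}$. Hence $\max_{k\le n_m}|S_k|\ge m\sqrt{n_m}-g_0$, and the partial sum processes are not tight. Moreover, $\limsup_n|S_n|/\sqrt n=\infty$ a.s. Since $S_n$ is $\mathcal F_0$-measurable, the quenched central limit theorem fails as well. $\square$

## Appendix

The following lemma is a Hilbert space form of a standard consequence of the theorem of Komlós (1967). The proof follows the convexity argument of Delbaen and Schachermayer (1994).

**Lemma 13.** *Let $\mu$ be a finite measure and let $(u_l)$ be bounded in $\mathbf L^1(\mu;H)$. There are $h_m\in\operatorname{conv}\{u_l:l\ge m\}$ that converge $\mu$-a.e.*

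**Proof.** Let $\psi(x)=(1+|x|^2)^{1/2}$. Its Hessian at $x$ is at least $(1+|x|^2)^{-3/2}$ times the identity. Therefore

$$
\delta(x,y):=\frac{\psi(x)+\psi(y)}2-\psi\Big(\frac{x+y}2\Big)
$$

is nonnegative, and $\delta(x,y)\ge|x-y|^2/(8(1+R^2)^{3/2})$ when $|x|,|y|\le R$.

Let $c_m$ be the infimum of $\int\psi(h)\,d\mu$ over $h\in\operatorname{conv}\{u_l:l\ge m\}$. The sequence $(c_m)$ increases to a finite limit $c$. Choose $h_m$ in this convex hull with $\int\psi(h_m)\,d\mu\le c_m+1/m$. For $l\ge m$, the midpoint of $h_m$ and $h_l$ lies in the same hull, so

$$
\int\delta(h_m,h_l)\,d\mu\le c-c_m+1/m.
$$

Put $a=\sup_l\int|u_l|\,d\mu$. For all $R,\eta>0$ and $l\ge m$,

$$
\mu(|h_m-h_l|>\eta)\le\frac{2a}R+\frac{8(1+R^2)^{3/2}}{\eta^2}\Big(c-c_m+\frac1m\Big).
$$

Letting $m\to\infty$ and then $R\to\infty$ shows that $(h_m)$ is Cauchy in measure. A subsequence converges a.e. and has the required form. $\square$
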